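\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Tight Bounds for Explicit Dynamic Coloring\\ in Terms of Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many colors are needed to maintain an explicit vertex coloring of an $n$-vertex graph of arboricity $\alpha$ under edge insertions and deletions, with polylogarithmic update time. Henzinger, Neumann and Wiese showed that $O(\alpha\log n)$ colors suffice. For $\alpha\ge\log n$, no lower bound beyond the static one was known.

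We determine the answer up to a constant factor for every $\alpha\ge\log^2 n$. It is
\[
\Theta\big(\alpha\log(2+\log n/\log\alpha)\big).
\]
Thus polylogarithmic arboricity in this range requires $\Theta(\alpha\log\log n)$ colors, and $O(\alpha)$ colors are achievable exactly when $\alpha=n^{\Omega(1)}$. We also determine the trade-off for all larger update times. The algorithm is randomized and assumes an oblivious adversary. The lower bound is unconditional, counts only color changes, and holds even if the whole update sequence is known in advance.

Furthermore, we show that the assumption on the adversary is essential. For polylogarithmic arboricity, an adversary who sees the coloring can force $\Omega(\alpha\log n/(\log\log n)^3)$ colors. Hence, for deterministic algorithms the bound $O(\alpha\log n)$ is optimal up to a power of $\log\log n$.
\end{abstract}

\section{Introduction}

A proper \emph{$C$-coloring} of a graph maps its $n$ vertices to $[C]=\{1,\dots,C\}$ so that no edge is monochromatic. Since the chromatic number is hard to approximate, efficient coloring algorithms are usually measured against a sparsity parameter. A standard choice is the \emph{arboricity} $\alpha$, the least number of forests that cover the edges. A $2\alpha$-coloring can be found in linear time, and the clique on $2\alpha$ vertices shows that this is best possible.

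In the dynamic problem, the graph starts without edges and changes by one edge insertion or deletion at a time. A coloring is \emph{explicit} if the color of every vertex is stored in memory after every update. The number of color changes per update is called the \emph{recourse}, and it is a lower bound on the update time. A coloring is \emph{implicit} if colors are only computed upon a query.

Henzinger, Neumann and Wiese~\cite{HNW} introduced implicit colorings and gave an algorithm with $2^{O(\alpha)}$ colors. After an improvement by Christiansen, Nowicki and Rotenberg~\cite{CNR}, Ghaffari and Grunau~\cite{GG} reached $O(\alpha)$ colors with polylogarithmic update and query time. This is asymptotically optimal.

Explicit colorings are less well understood. Solomon and Wein~\cite{SW} maintain $O(\alpha\log^2 n)$ colors, and Henzinger et al.~\cite{HNW} maintain $O(\alpha\log n)$ colors, where $\alpha$ is the current arboricity. Later work made such algorithms faster or parallel~\cite{LSYDS,GK,BBDFGH,DDGW} but, to our knowledge, did not lower the number of colors. In the other direction, Barba et al.~\cite{Barba} proved that for constant $C$, a $C$-coloring of a dynamic forest needs recourse $\Omega(n^{2/(C(C-1))})$. This bound does not grow with the arboricity. It is consistent with $O(\alpha+\log n)$ colors being enough, and also with $\alpha\log n$ colors being necessary.

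\begin{question}\label{q:count}
How many colors does an explicit coloring with polylogarithmic update time need? Do $O(\alpha)$ colors suffice once $\alpha$ is moderately large?
\end{question}

The randomized algorithms above assume an \emph{oblivious} adversary, who fixes the updates in advance. An \emph{adaptive} adversary sees the current coloring before choosing the next update. Every deterministic algorithm has to withstand such an adversary. So far the two models have led to nearly the same number of colors: the deterministic algorithm of~\cite{Barba} achieves $O(\alpha\log n/\log\log n)$ colors with polylogarithmic recourse.

\begin{question}\label{q:adversary}
Does the optimal number of colors depend on the type of adversary?
\end{question}

\subsection{Our Contributions}

We answer Question~\ref{q:count} for all $\alpha\ge\log^2 n$, and we answer Question~\ref{q:adversary} affirmatively. Logarithms are binary and $n$ is sufficiently large. For positive integers $\alpha$ and $\rho$, where $\rho$ is a budget per update, we write
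\[
L=L(n,\alpha,\rho):=2+\frac{\log n}{\log(2\alpha\rho)} .
\]

\head{Tight bounds for oblivious adversaries.}
We first give an algorithm whose overhead over the static bound is only $O(\log L)$.

\begin{thm}\label{thm:upper}
For every $\rho\ge1$ there is a randomized data structure that maintains an explicit proper coloring with expected amortized update time $O(\rho\log^4 n)$ against an oblivious adversary. Whenever the current graph has arboricity at most $\alpha$, where $\alpha\ge\log^2 n$, it uses $O(\alpha\log L)$ colors. It does not need to know $\alpha$.
\end{thm}

Our main result is that this overhead is necessary.

\begin{thm}\label{thm:offline}
There is a constant $c>0$ such that for all $1\le\alpha\le n$ and $\rho\ge1$ the following holds. There is a sequence of $T\ge1$ updates on $n$ vertices that starts and ends without edges and keeps the arboricity at most $\alpha$, such that every sequence of proper $C$-colorings of its graphs with $C\le c\,\alpha\log L$ makes at least $\rho T$ color changes.
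\end{thm}

The update sequence is fixed, so the theorem applies to randomized algorithms and even to offline algorithms. The sequence can also be repeated, so no amount of preprocessing helps. For $\alpha\ge\log^2 n$ and $\tau\ge\log^4 n$ we have $L(n,\alpha,\lfloor\tau/\log^4 n\rfloor)=\Theta(L(n,\alpha,\tau))$. Hence the two theorems match.

\begin{cor}\label{cor:tight}
Let $\log^2 n\le\alpha\le n$ and $\tau\ge\log^4 n$. On graphs of arboricity at most $\alpha$, the least number of colors that can be maintained explicitly with expected amortized update time $O(\tau)$ against an oblivious adversary is $\Theta(\alpha\log L(n,\alpha,\tau))$. For polylogarithmic $\tau$, this is $\Theta(\alpha\log(2+\log n/\log\alpha))$.
\end{cor}

In particular, with polylogarithmic time, explicit colorings need asymptotically more colors than implicit ones for every $\alpha=n^{o(1)}$.

Both bounds come from a connection to Bloom filters~\cite{Bloom}. A vertex of large degree cannot cheaply notify its neighbors, so it has to reserve in advance the colors that it may take. The union of the sets reserved by $\alpha$ out-neighbors is a $C$-bit representation of these neighbors. A vertex whose own set lies inside this union is a false positive, and the best possible false positive rate is $2^{-\Theta(C/\alpha)}$. False positives need spare colors, and there are $L^{\Theta(1)}$ time scales that each need their own. The spare colors fit into the palette exactly when $C/\alpha=\Omega(\log L)$.

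\head{Adaptive adversaries.}
Against an adaptive adversary, the overhead is almost linear in $L$.

\begin{thm}\label{thm:adaptive}
There is a constant $c>0$ such that for all $16(\log\log n)^2\le\alpha\le n$ and $\rho\ge\log n$ the following holds. Suppose that an algorithm maintains an explicit proper coloring with at most $c\,\alpha L/\log^2 L$ colors on graphs of arboricity at most $\alpha$. Then for every $T\ge2\alpha n$, an adaptive adversary can force it to make at least $\rho T$ color changes in $T$ updates.
\end{thm}

When $\alpha$ and $\rho$ are polylogarithmic, this bound is $\Omega(\alpha\log n/(\log\log n)^3)$. It is within a factor $O((\log\log n)^2)$ of the upper bound of~\cite{Barba}. It also yields an unconditional exponential gap between the update times in the two models.

\begin{cor}
There are constants $\delta,K>0$ such that for $\alpha=\lceil n^{\delta}\rceil$, an explicit $K\alpha$-coloring can be maintained with expected amortized update time $O(\log^4 n)$ against an oblivious adversary, but needs amortized recourse at least $n^{\delta}$ against an adaptive one.
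\end{cor}

Indeed, Theorem~\ref{thm:upper} with $\rho=1$ gives $K=O(\log(1/\delta))$. Theorem~\ref{thm:adaptive} with $\rho=\alpha$ applies to all $K$ up to $\Omega(1/(\delta\log^2(1/\delta)))$, which is larger for small $\delta$.

We do not determine the optimal number of colors for $\alpha<\log^2 n$, and a gap remains for adaptive adversaries. Appendix~\ref{sec:related} discusses further related work and the origin of the tools that we use.

\section{Explicit Coloring with $O(\alpha\log L)$ Colors}\label{sec:upper}

We use the following result as a black box.

\begin{lem}[{Henzinger et al.~\cite[Lemma~7]{HNW}}]\label{lem:orientation}
There is a deterministic data structure that maintains an orientation of a dynamic graph with outdegree $O(\alpha)$, where $\alpha$ is the current arboricity. It has amortized update time $O(\log^2 n)$ and flips $O(\log^2 n)$ edges per update, amortized.
\end{lem}

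Let $\lambda=\lceil\log n\rceil$. For most of this section we consider an oriented graph whose outdegree never exceeds a known bound $A\ge\lambda^2$. Its arcs are inserted and deleted by an oblivious adversary.

Each vertex reserves a few random colors, as in~\cite{GK}, and uses one that no out-neighbor has reserved. This never requires contacting an in-neighbor. We reserve so few colors that some vertices get stuck. These induce a much sparser graph, on which we can afford the bucketing method of Barba et al.~\cite{Barba}.

\head{Initialization.}
We set
\[
d=\max\Big\{2,\Big\lceil\frac{\log n}{\log(2\rho A/\lambda^2)}\Big\rceil\Big\},\qquad
b=\lceil n^{1/d}\rceil,\qquad k=\lceil\log d\rceil,\qquad g=\Big\lfloor\frac{A}{d\lambda}\Big\rfloor .
\]
Then $d\le\lambda$, $b\le3\rho A/\lambda^2$, $g\ge1$ and $A/g\le2d\lambda$. For every vertex $v$ we draw $h_0(v)\in[g]$ and $h_1(v),\dots,h_k(v)\in[64A]$, all uniformly and independently.

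For $j\in[k]$, a vertex $u$ is \emph{hit at $j$} if some out-neighbor $w$ has $h_j(w)=h_j(u)$. It is \emph{stuck} if it is hit at every $j\in[k]$. Each vertex keeps $k$ counters to track this. A vertex $u$ that is not stuck has the color $(j,h_j(u))$, for the least $j$ at which it is not hit.

Let $H$ be the subgraph of arcs whose endpoints agree on $h_0$. We store its out-neighbor lists. The stuck vertices are partitioned into buckets $B_1,\dots,B_d$. For each bucket we keep a proper coloring $x$ of $H[B_j]$ with $24\lambda+1$ values. A stuck vertex $u\in B_j$ has the color $(h_0(u),j,x(u))$, from a separate palette.

To \emph{recolor} a bucket, we collect $H[B_j]$ by scanning the out-neighbor lists in $H$ of its vertices. We then color it greedily in smallest-last order~\cite{MB}. This takes linear time and uses at most $2\Delta+1$ values on a graph with outdegree at most $\Delta$.

\head{Updates.}
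When an arc $(u,w)$ is inserted or deleted, we update $H$ and the counters of $u$. No vertex other than $u$ changes its status. If $u$ is not stuck now, we remove it from its bucket, if any, and give it its color. After an insertion, we \emph{push} $u$ in each of two cases:
\begin{enumerate}
\item[(a)] $u$ has just become stuck;
\item[(b)] $u$ and $w$ are both stuck and $h_0(u)=h_0(w)$.
\end{enumerate}
To push $u$, we remove it from its bucket, if any, and find the least $j$ with $1+|B_1|+\dots+|B_j|\le b^j$. It exists because $b^d\ge n$. We move $u$ and all vertices of $B_1,\dots,B_{j-1}$ into $B_j$, and recolor $B_j$.

We work in phases of $n^3$ updates. Each phase starts by redrawing $h_0,\dots,h_k$ and rebuilding everything, with all stuck vertices in $B_d$. If recoloring a bucket ever needs more than $24\lambda+1$ values, then for the rest of the phase we compute a $(2A+1)$-coloring from scratch after each update.

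\head{Analysis.}
We begin with the number of colors.

\begin{lem}\label{lem:colors}
The coloring is always proper and uses $O(A\log L(n,A,\rho))$ colors.
\end{lem}
\begin{proof}
Consider an arc $(u,w)$. If neither endpoint is stuck and both had the color $(j,y)$, then $u$ would be hit at $j$, which is impossible. If exactly one is stuck, they use different palettes. If both are stuck and agree on $h_0$ and on the bucket $B_j$, then the arc lies in $H[B_j]$. Whenever $H[B_j]$ gains a vertex or an arc, it is recolored, so $x(u)\ne x(w)$.

There are at most $64Ak+gd(24\lambda+1)+2A+1=O(A\log d)$ colors. Let $L=L(n,A,\rho)$. If $\rho A\ge\lambda^4$, then $2\rho A/\lambda^2\ge\sqrt{2\rho A}$ and so $d\le2L$. Otherwise $L=\Omega(\lambda/\log\lambda)$ and $d\le\lambda$. In both cases $\log d=O(\log L)$.
\end{proof}

The next lemma shows that stuck vertices are rare, even if the orientation has cycles.

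\begin{lem}\label{lem:stuck}
Fix a time, an index $j\in[k]$ and a set $S$ of $s\ge1$ vertices. The probability that all of $S$ is hit at $j$ is at most $2^{-s}$. The probability that all of $S$ is stuck is at most $d^{-s}$.
\end{lem}
\begin{proof}
Order the vertices arbitrarily. Say that $u$ is hit \emph{from below} if an earlier out-neighbor has the same value of $h_j$, and \emph{from above} if a later one does. Reveal $h_j$ in increasing order. Given all earlier values, $u$ is hit from below with probability at most $1/64$. So all vertices of a set $S'$ are hit from below with probability at most $64^{-|S'|}$, and the same holds from above. If all of $S$ is hit, then at least $s/2$ of its vertices are hit from the same side. This has probability at most $2\cdot2^s\cdot64^{-s/2}\le2^{-s}$. The second claim follows from the independence of $h_1,\dots,h_k$.
\end{proof}

\begin{lem}\label{lem:time}
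After $O(n\log n)$ preprocessing, the expected amortized update time is $O(\rho\log n)$.
\end{lem}
\begin{proof}
Call a phase \emph{good} if throughout the phase every vertex has, in $H$, at most $12d\lambda$ out-neighbors and at most $12\lambda$ stuck out-neighbors. Fix a vertex and a time, and let $s=12\lambda$. Being stuck is independent of $h_0$. By Lemma~\ref{lem:stuck}, the second condition therefore fails with probability at most
\[
\binom As(gd)^{-s}\le\Big(\frac{eA}{sgd}\Big)^s\le\Big(\frac{2e\lambda}{s}\Big)^s\le n^{-12}.
\]
The same calculation with $s=12d\lambda$, and without the factor $d^{-s}$, handles the first condition. So a phase is good with probability $1-O(n^{-8})$. Any phase costs $O(n^5)$, so bad phases contribute $o(1)$ in expectation. The rebuild at the start of a phase is paid for by the $n^3$ updates of the previous one.

In a good phase, recoloring a bucket always succeeds and takes time $O(d\lambda)$ per vertex. Regard a pushed vertex as coming from a bucket number $0$. A push that ends in $B_j$ recolors at most $b^j$ vertices. By the minimality of $j$, it moves at least $b^{j-1}$ vertices to a higher bucket. A vertex moves up at most $d$ times per push of that vertex. Hence a push costs $O(db\cdot d\lambda)$, amortized.

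It remains to bound the probability of a push at a fixed insertion $(u,w)$. In case~(a), there is a $j$ with $h_j(u)=h_j(w)$, and $u$ is hit at all other indices. This has probability at most $k2^{-(k-1)}/(64A)\le1/A$. Case~(b) has probability at most $1/(gd^2)\le2\lambda/(Ad)$. The sum is at most $3\lambda/(Ad)$. So the expected amortized time is
\[
O\Big(k+\frac{\lambda}{Ad}\cdot d^2b\lambda\Big)=O\Big(k+\frac{db\lambda^2}{A}\Big)=O(\rho\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We maintain the orientation of Lemma~\ref{lem:orientation}, treating a flip as a deletion followed by an insertion. Each vertex stores its out-arcs in an array, and a deleted arc is replaced by the last arc of the array. For $s=0,\dots,\lambda$, let $A_s=2^s\lambda^2$ and let $G_s$ consist of the first $A_s$ out-arcs of every vertex. Each change to the orientation causes $O(1)$ updates to each $G_s$, and these do not depend on our random choices.

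We run the data structure above on every $G_s$, with disjoint palettes listed in order of $s$. A vertex $u$ takes its color from $G_{s(u)}$, where $s(u)$ is the least $s$ such that its outdegree is at most $A_s$. If $(u,w)$ is an arc and $s(u)=s(w)=s$, then the arc belongs to $G_s$. So the coloring is proper. By Lemma~\ref{lem:time}, the update time is $O(\log^2n\cdot\lambda\cdot\rho\log n)$.

If the current arboricity is at most $\alpha$ and $\alpha\ge\log^2 n$, then only scales up to some $A_{s^*}$ with $\alpha\le A_{s^*}=O(\alpha)$ are in use. We have $L(n,A_{s^*-i},\rho)\le(1+i)L(n,\alpha,\rho)$. By Lemma~\ref{lem:colors}, the number of colors is $O\big(\sum_{i\ge0}\alpha2^{-i}\log((1+i)L)\big)=O(\alpha\log L)$.
\end{proof}

\section{A Lower Bound of $\Omega(\alpha\log L)$ Colors}\label{sec:offline}

Fix integers $a\ge1$, $\Lambda\ge64$ and $\rho\ge1$, and set
\[
C=\Big\lfloor\frac a2\log\Lambda\Big\rfloor,\qquad W=a\Lambda,\qquad \varepsilon=\frac1\Lambda .
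\]
We construct update sequences $\sigma_0,\dots,\sigma_\Lambda$ of arboricity at most $2a-1$. The sequence $\sigma_i$ repeatedly selects a small set of \emph{hot} vertices, attaches cliques to them, and runs $\sigma_{i-1}$ on them. One such run is too short to pay for recoloring many clique vertices. Hence the hot vertices have to avoid the colors of the cliques. A potential function will show that each level uses up a number of colors in this way.

\head{Lists and the Potential.}
A \emph{list assignment} $R$ on a set $U$ gives each $v\in U$ a set $R(v)\subseteq[C]$. For a tuple $N=(v_1,\dots,v_a)\in U^a$, let $R(N)=R(v_1)\cup\dots\cup R(v_a)$. The \emph{potential} of $R$ is
\[
\Phi(R)=\E\,|R(N)|\in[0,C],\qquad\text{where $N$ is uniform in $U^a$.}
\]
The next lemma is an average-case form of the space lower bound for approximate membership testers of Carter et al.~\cite{Carter}.

\begin{lem}\label{lem:bloom}
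If $u\in U$ and $N\in U^a$ are uniform and independent, then $\Pr[R(u)\subseteq R(N)]\ge2^{-C/a}$.
\end{lem}
\begin{proof}
For $S\subseteq[C]$, let $P(S)=\Pr[R(N)=S]$ and $q(S)=\Pr[R(u)\subseteq S]$. If $R(N)=S$, then each entry of $N$ has its list inside $S$. So $P(S)\le q(S)^a$. By convexity,
\[
\Pr[R(u)\subseteq R(N)]=\sum_SP(S)q(S)\ge\sum_SP(S)^{1+1/a}\ge2^C(2^{-C})^{1+1/a}=2^{-C/a}.\qedhere
\]
\end{proof}

\head{Rounds.}
Let $U$ be a set of size $m$, let $y$ be a positive integer, and let $V=U\times[ay+1]$. The \emph{row} of $p\in U$ is $\{p\}\times[ay+1]$. A \emph{round} on $V$ consists of
\begin{enumerate}
\item one \emph{hot} vertex in each row, so that the hot vertices form a copy of $U$;
\item a partition of the other vertices of each row into $y$ \emph{groups} of size $a$;
\item for each group $K$, a tuple $N_K$ of $a$ hot vertices, possibly with repetitions.
\end{enumerate}
In the \emph{graph of the round}, each group $K$ is a clique and is completely joined to the vertices in $N_K$. For a list assignment $R$ on $V$, define
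\[
f_R(K)=|R(N_K)|-|\{u\in K: R(u)\subseteq R(N_K)\}| .
\]
An offline algorithm chooses its lists after seeing the rounds. So we need rounds that look random to all list assignments at once. We obtain them from Lemma~\ref{lem:bloom} and a union bound in Appendix~\ref{sec:proof-rounds}.

\begin{lem}\label{lem:rounds}
If $m,y\ge W^{10}$, then there is a list of $W^{10}(ay+1)$ rounds on $V$ such that:
\begin{enumerate}
\item For every round and every list assignment $R'$ on its hot vertices, the average of $|R'(N_K)|$ over the groups $K$ of the round is at least $\Phi(R')-\varepsilon$.
\item For every list assignment $R$ on $V$, the average of $f_R(K)$ over all rounds and all their groups is at most $\Phi(R)-a2^{-C/a}+3\varepsilon$.
\end{enumerate}
\end{lem}

\head{Updates.}
Let $\eta=2^{-\Lambda-1}/\rho$ and $Y=W^{12}/\eta$. We define $\sigma_i$ on a vertex set $V_i$ of size $n_i$, together with an upper bound $T_i$ on its length. Let $n_0=W^{10}$, let $\sigma_0$ be empty and let $T_0=1$.

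For $i\ge1$, apply Lemma~\ref{lem:rounds} with $U=V_{i-1}$ and $y=Y^i$. This gives a vertex set $V_i$ and $\ell_i=W^{10}(aY^i+1)$ rounds. Let $s_i=\lceil4an_i/T_{i-1}\rceil$. For each round in turn, $\sigma_i$ does the following:
\begin{enumerate}
\item It inserts the graph of the round.
\item It performs $s_i$ consecutive \emph{runs} of $\sigma_{i-1}$ on the hot vertices.
\item It deletes the graph of the round.
\end{enumerate}
Thus $\sigma_i$ starts and ends without edges. The graph of a round has at most $2an_i$ edges, so we may take $T_i=2\ell_is_iT_{i-1}$.

\head{Analysis.}
We first check the parameters of the construction.

\begin{lem}\label{lem:sizes}
All graphs of $\sigma_\Lambda$ have arboricity at most $2a-1$. Moreover, $T_{i-1}\le\eta\,n_{i-1}Y^i$ for all $i\ge1$, and $n_\Lambda\le(2a\rho)^{4\Lambda^3}$.
\end{lem}
\begin{proof}
Orient each clique acyclically and orient all other edges of a round towards the hot vertices. Continue recursively on the hot vertices. The result is acyclic with outdegree at most $2a-1$, which bounds the arboricity.

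The second claim says that $T_i\le W^{12}Y^in_i$ for all $i\ge0$. This holds for $i=0$. If it holds for $i-1$, then $T_{i-1}\le n_i$ and $s_iT_{i-1}\le5an_i$. Hence $T_i\le10a\ell_in_i\le20a^2W^{10}Y^in_i\le W^{12}Y^in_i$.

Finally, $n_\Lambda=W^{10}\prod_{i=1}^\Lambda(aY^i+1)\le Y^{\Lambda^2}$, and $Y=2^{\Lambda+1}\rho a^{12}\Lambda^{12}\le(2a\rho)^{4\Lambda}$ since $\Lambda\ge64$.
\end{proof}

A \emph{schedule} for $\sigma_i$ is a sequence of proper $C$-colorings, one for each of its graphs, including the first and the last. Its \emph{history} is the list assignment $R$ on $V_i$ in which $R(v)$ is the set of all colors that $v$ takes. Let $\delta=a/(2\sqrt\Lambda)$. Since $2^{-C/a}\ge1/\sqrt\Lambda$ and $\Lambda\ge64$, we have $a2^{-C/a}-4\varepsilon\ge\delta$.

\begin{lem}\label{lem:potential}
If a schedule for $\sigma_i$ has history $R$ and makes $r$ color changes, then
\[
\Phi(R)\ge i\delta-(2^{i+1}-2)\,\eta\,\frac r{T_i}.
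\]
\end{lem}
\begin{proof}
We use induction on $i$. The case $i=0$ is trivial. For $i\ge1$, consider one run $z$ of $\sigma_{i-1}$. Let $r_z$ be the number of color changes of all vertices during this run. Restricting the colorings of the run to the hot vertices gives a schedule for $\sigma_{i-1}$ with at most $r_z$ changes. Let $R_z$ be its history, and note that $R_z(v)\subseteq R(v)$ for all hot $v$.

Let $K$ be a group of the current round, and let $r_z(K)$ be the number of its vertices that change color during the run. Suppose that $u\in K$ keeps its color during the run and that $R(u)\subseteq R(N_K)$. Then this color lies in $R(N_K)$. It does not lie in $R_z(N_K)$, because $u$ is adjacent to all of $N_K$ throughout the run. Different such vertices $u$ have different colors, because $K$ is a clique. Therefore
\[
|R(N_K)|-|R_z(N_K)|\ge|\{u\in K:R(u)\subseteq R(N_K)\}|-r_z(K),
\]
that is, $f_R(K)\ge|R_z(N_K)|-r_z(K)$.

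We average this over the $n_{i-1}Y^i$ groups of the round. They are disjoint, so by Lemma~\ref{lem:sizes} the average of $r_z(K)$ is at most $\eta r_z/T_{i-1}$. By Property~1 of Lemma~\ref{lem:rounds} and the induction hypothesis, the average of $f_R(K)$ is at least
\[
\Phi(R_z)-\varepsilon-\eta\frac{r_z}{T_{i-1}}\ \ge\ (i-1)\delta-\varepsilon-(2^i-1)\,\eta\frac{r_z}{T_{i-1}} .
\]
Next we average over all $\ell_is_i$ runs. They consist of disjoint sets of updates, so the average of $r_z/T_{i-1}$ is at most $r/(\ell_is_iT_{i-1})=2r/T_i$. Every round has the same number of runs, so Property~2 gives
\[
\Phi(R)-a2^{-C/a}+3\varepsilon\ \ge\ (i-1)\delta-\varepsilon-(2^{i+1}-2)\,\eta\frac r{T_i}.
\]
The claim follows from $a2^{-C/a}-4\varepsilon\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Let $a=\lceil\alpha/2\rceil$ and $\Lambda=\lfloor((L-2)/4)^{1/3}\rfloor$. If $\Lambda<64$, then $L=O(1)$. In this case we insert and delete a clique on $\min\{n,\alpha+1\}$ vertices, which has no proper coloring with $c\,\alpha\log L$ colors when $c$ is small.

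Otherwise we take $\sigma_\Lambda$. By Lemma~\ref{lem:sizes} it has arboricity at most $\alpha$ and at most $(2\alpha\rho)^{L-2}=n$ vertices, and we add isolated vertices if needed. For any schedule with $r$ color changes, Lemma~\ref{lem:potential} gives
\[
\frac a2\log\Lambda\ \ge\ C\ \ge\ \Phi(R)\ \ge\ \frac a2\sqrt\Lambda-\frac r{\rho T_\Lambda}.
\]
Since $\sqrt\Lambda-\log\Lambda\ge2$, we obtain $r\ge\rho T_\Lambda$. As $C=\Omega(\alpha\log L)$, the theorem follows.
\end{proof}

\section{A Lower Bound of $\Omega(\alpha L/\log^2L)$ Colors for Adaptive Adversaries}\label{sec:adaptive}

Fix integers $a,\rho\ge1$ and a power of two $\Lambda\ge4$, and set
\[
t=\lceil4a\ln(8\Lambda)\rceil,\qquad D=16a\log^2\Lambda,\qquad\gamma=100\rho aD^2\Lambda^2,\qquad\beta=8\gamma^2 .
\]
Note that $a+2t\log\Lambda\le D$. We give an adversary that keeps the arboricity at most $D$ and defeats every algorithm with $C<a\Lambda/2$ colors.

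The adversary tries to fill $\Lambda$ layers with cliques of size $a$. Each layer has a set $S_i$ of at least $a/2$ frequent colors. A vertex may enter layer $j$ only if it has neighbors of all colors in $S_1,\dots,S_{j-1}$. There are too few colors for this to succeed, so the algorithm must keep destroying the structure. We arrange that destroying it costs much more than repairing it.

The candidates for later layers are kept in \emph{pools}, and layer $i$ is joined to its pools by dispersers. Using one pool for each later layer would raise the arboricity by a factor $\Lambda$. Instead, distant layers share a pool, and only $O(\log\Lambda)$ pools are needed.

\head{Layers and Pools.}
The next two lemmas are proved in Appendices~\ref{sec:proof-intervals} and~\ref{sec:proof-disperser}. The first describes which layers share a pool.

\begin{lem}\label{lem:intervals}
For $i\in[\Lambda]$ there are partitions $\J_i$ of $\{i,\dots,\Lambda\}$ into intervals, and integers $e(i,J)$ for $J\in\J_i$, such that:
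\begin{enumerate}
\item $\{i\}\in\J_i$, and $\J_i$ has at most $2\log\Lambda$ other members.
\item For $i<\Lambda$, each $J\in\J_i$ other than $\{i\}$ is the union of one or two members of $\J_{i+1}$, called its children.
\item $e(i,\{i\})=0$, and $1\le e(i,J)\le2(\Lambda-i)$ for all other $J\in\J_i$.
\item If $J'\in\J_{i+1}$ is a child of $J\in\J_i$, then $e(i,J)-e(i+1,J')\in\{1,2\}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:disperser}
If $M\ge24\Lambda p$, there is a bipartite graph with $M$ left nodes of degree at most $t$ and $p$ right nodes of degree at most $4tM/p$ with the following property. For any collection of at most $a$ sets of left nodes, each of size at least $M/(2\Lambda)$, at least $p/2$ right nodes have at least $M/(4\Lambda p)$ neighbors in every one of these sets.
\end{lem}

We now define a fixed \emph{template graph}, whose nodes we call \emph{slots}. Let $n_i=a\beta^{\Lambda-i}$. For each $J\in\J_i$ there is a \emph{bin} $(i,J)$ of \emph{depth} $i$ and \emph{exponent} $e=e(i,J)$, which consists of $n_i/\gamma^e$ slots. The bin $(i,\{i\})$ is \emph{layer $i$}, and the other bins are \emph{pools}. Bins inherit the parent--child relation from Lemma~\ref{lem:intervals}. Layers have no children. A child has at most a $\gamma^2/\beta=1/8$ fraction of the size of its parent.

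Layer $i$ is divided into $M_i=n_i/a$ cliques of $a$ slots. For each pool of depth $i$, with exponent $e$ and $p$ slots, we have $M_i/p=\gamma^e/a\ge24\Lambda$. We take the graph of Lemma~\ref{lem:disperser} with the cliques as left nodes and the slots of the pool as right nodes. Each of its edges joins all $a$ slots of a clique to a slot of the pool. The \emph{threshold} of the pool is
\[
\theta=\frac{M_i}{4\Lambda p}=\frac{\gamma^e}{4a\Lambda}.
\]
A layer slot has degree at most $D$, and a pool slot has degree at most $4t\gamma^e$. We give each slot of exponent $e$ the \emph{weight} $4D\gamma^e$, which bounds its degree in both cases.

\head{Initialization and Invariants.}
The adversary places vertices in slots. The dynamic graph contains an edge between the occupants of any two adjacent occupied slots, and no other edges. Two invariants hold:
\begin{enumerate}
\item A vertex occupies at most one slot of each depth, and a slot has at most one occupant.
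\item A vertex that occupies a slot of depth $i\ge2$ also occupies a slot of the parent bin.
\end{enumerate}
Initially, the slots of depth $1$ are filled with distinct vertices, which stay there forever. There are at most $2n_1\le\beta^\Lambda$ of them, and we need no other vertices. All other slots are empty and all sets $S_i$ are undefined.

By the invariants, a vertex lies in at most one layer, and a vertex in a pool of depth $i$ lies in none of the layers $1,\dots,i$. Orient the cliques acyclically and all other edges from layers to pools. This orientation is acyclic and has outdegree at most $D$. So the arboricity is at most $D$.

\head{Updates.}
A color is \emph{frequent} in layer $i$ if it appears in at least $M_i/\Lambda$ of its cliques. The set $S_i$ is \emph{stale} if one of its colors appears in fewer than $M_i/(2\Lambda)$ of these cliques. In each step, the adversary finds the least $i$ for which one of the following moves applies, and performs the first one that applies.
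\begin{description}
\item[Evict] ($i\ge2$). Some vertex $v$ occupies a slot of depth $i$, and some color of $S_{i-1}$ appears on no neighbor of $v$ in layer $i-1$. Remove $v$ from all its slots of depth at least $i$.
\item[Fill] ($i\ge2$). Some slot of depth $i$ is empty. Let $\theta$ be the threshold of the parent bin. Fill the slot with a vertex of the parent bin that has no slot of depth $i$ and has, for each color in $S_{i-1}$, at least $\theta$ neighbors of this color in layer $i-1$.
\item[Refresh.] $S_i$ is undefined or stale. Let $S_i$ be a set of $\lceil a/2\rceil$ colors that are frequent in layer $i$, and empty all slots of depth greater than $i$.
\end{description}
The adversary then issues the edge updates that the move calls for, one at a time. A move only inserts edges or only deletes edges, so the arboricity bound also holds in between.

\head{Analysis.}
We first show that the adversary can always continue.

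\begin{lem}\label{lem:progress}
In every step some move applies, and the selected move can be performed.
\end{lem}
\begin{proof}
Suppose that Refresh is selected at depth $i$. Then layer $i$ is full, and each of its cliques has $a$ different colors. If $f$ colors are frequent, then $aM_i\le fM_i+CM_i/\Lambda<(f+a/2)M_i$. So $f\ge\lceil a/2\rceil$.

Suppose that Fill is selected at depth $i$. Then all slots of depth $i-1$ are occupied, and $S_{i-1}$ is defined and not stale. Apply Lemma~\ref{lem:disperser} to the sets of cliques that contain the respective colors of $S_{i-1}$. At least half of the vertices of the parent bin have the required neighbors. At most a quarter of them occupy a slot of depth $i$, so a suitable vertex exists.

Finally, suppose that no move applies. Then all slots are occupied, and each color of $S_j$ appears in layer $j$. A vertex of layer $j$ occupies a slot at every depth up to $j$. As it is not evicted, it has neighbors of all colors in $S_1,\dots,S_{j-1}$. Hence the sets $S_1,\dots,S_\Lambda$ are pairwise disjoint, which contradicts $C<a\Lambda/2$.
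\end{proof}

At any moment, let $r$ be the number of color changes so far. Let $Q$ be the total weight of the slots emptied so far, counted with multiplicity. An \emph{event} occurs at a layer slot whenever its occupant changes color or is removed. Let $X_i$ be the number of events in layer $i$ so far, and let $X=\sum_iX_i$.

\begin{lem}\label{lem:accounting}
At every moment, $X\le r+Q$ and $Q\le r/(4\rho)$.
\end{lem}
\begin{proof}
The first inequality holds because a vertex lies in at most one layer and all weights are at least $1$. For the second, we charge $Q$ to events.

Fix a pool of depth $i$ with exponent $e$ and threshold $\theta$. Consider an Evict move at depth $i+1$ for a vertex $v$ of this pool, and the Fill move that gave $v$ its slot of depth $i+1$. Between these two moves, $v$ stayed in the same slot of the pool and $S_i$ did not change, since otherwise $v$ would have lost its deeper slots earlier. At the Fill move, $v$ had at least $\theta$ neighbors in layer $i$ of the color that is now missing. So at least $\theta$ events occurred in this time window at slots adjacent to the pool slot of $v$.

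The windows belonging to one pool slot are disjoint, and a layer slot is adjacent to at most $t$ slots of the pool. Hence there are at most $tX_i/\theta$ such Evict moves. Each of them empties at most $\Lambda$ slots, all of exponent at most $e-1$. Summing over the at most $2\log\Lambda$ pools of depth $i$, the weight emptied is at most
\[
2\log\Lambda\cdot\frac{4a\Lambda tX_i}{\gamma^e}\cdot4D\Lambda\gamma^{e-1}\le\frac{16aD^2\Lambda^2X_i}\gamma .
\]

The first Refresh of $S_i$ empties nothing, because no deeper slot has been filled yet. Each later one is preceded by more than $M_i/(2\Lambda)$ events in layer $i$ since the previous one. A bin of depth $j$ has total weight $4Dn_j$. So a Refresh of $S_i$ empties weight at most $\sum_{j>i}4D\Lambda n_j\le D\Lambda n_i/\gamma^2$. In total these moves contribute at most $2aD\Lambda^2X_i/\gamma^2$.

Summing over $i$ gives $Q\le18aD^2\Lambda^2X/\gamma\le(r+Q)/(5\rho)$, and therefore $Q\le r/(4\rho)$.
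\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
If $L<70$ and $c$ is small, then no algorithm can color a clique on $\alpha$ vertices and there is nothing to prove. Otherwise let $\Lambda\ge4$ be the largest power of two that is at most $(L-2)/17$, and let $a=\lfloor\alpha/(16\log^2\Lambda)\rfloor$. Since $\Lambda\le\log n\le\rho$, we have $a\ge1$ and $D\le\alpha$, and also
\[
\beta\le8(100\rho^3\alpha^3)^2\le(2\alpha\rho)^{17}.
\]
So the construction needs at most $\beta^\Lambda\le n$ vertices and has arboricity at most $\alpha$. It applies to all algorithms with fewer than $a\Lambda/2=\Omega(\alpha L/\log^2L)$ colors.

The adversary issues infinitely many updates. Otherwise $r$ would be bounded, and by Lemma~\ref{lem:accounting} so would $Q$ and $X$. Every Evict increases $Q$. Every Refresh of $S_i$ but the first needs a new event. The number of Fill moves is at most $Q$ plus the number of slots. So there would be only finitely many moves, contradicting Lemma~\ref{lem:progress}.

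Now consider the first $T$ updates. At most $Q$ of them are deletions. The graph has at most $\alpha n$ edges, so at most $Q+\alpha n$ of them are insertions. Thus $T\le2Q+\alpha n\le r/(2\rho)+\alpha n$. For $T\ge2\alpha n$ this gives $r\ge\rho T$.
\end{proof}

\appendix

\section{Further Related Work}\label{sec:related}

The algorithm of Section~\ref{sec:upper} combines known tools. Choosing a color outside the lists of the neighbors goes back to Linial~\cite{Linial}. Ghaffari and Koo~\cite{GK} use fixed random lists of logarithmic size to maintain $O(\alpha\log n)$ colors. That a random partial coloring leaves a sparser graph is used in distributed coloring by Ghaffari and Lymouri~\cite{GL}. The random partition $h_0$ follows Christiansen et al.~\cite{CNR}. The buckets are the big buckets of Barba et al.~\cite{Barba}, which are based on the method of Bentley and Saxe~\cite{BS}. Solomon and Wein~\cite{SW} observed that an orientation makes recoloring an induced subgraph efficient.

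The closest earlier lower bound is that of Barba et al.~\cite{Barba}. Both of our constructions share its idea of blocking a color at a vertex by many neighbors that are too expensive to recolor. In online coloring, where vertices arrive one by one and are never recolored, Irani~\cite{Irani} proved a tight bound of $\Theta(d\log n)$ colors for $d$-degenerate graphs. Albers and Schraink~\cite{AS} gave lower bounds for randomized online algorithms. Those results do not carry over to our setting, in which every update pays for many color changes. Lemma~\ref{lem:disperser} is a variant of the standard probabilistic construction of dispersers~\cite{Sipser}.

Beimel et al.~\cite{BKMNSS} separated oblivious from adaptive adversaries for specially designed dynamic problems, using cryptographic assumptions or a random oracle. Bernstein et al.~\cite{BBFKS} did so for natural graph problems under fine-grained hypotheses. Our separation needs no assumption, but it relies on the output being explicit.

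\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:rounds}}\label{sec:proof-rounds}

We use McDiarmid's inequality~\cite{McD}. It states that if $F$ is a function of $\nu$ independent random variables, and changing one of them changes $F$ by at most $\Delta$, then each of $\Pr[F\ge\E F+\varepsilon]$ and $\Pr[F\le\E F-\varepsilon]$ is at most $\exp(-2\varepsilon^2/(\nu\Delta^2))$. Note that $C$, $a+1$ and $1/\varepsilon$ are all at most $W$.

Let $\ell=W^{10}(ay+1)$. In each of $\ell$ rounds we choose the hot vertex of each row uniformly, and we split the rest of the row into groups of consecutive vertices. For each group we choose a uniform tuple of $a$ rows, whose hot vertices form $N_K$. All choices are independent.

\head{Property 1.}
Fix a round and a list assignment $R'$ on $U$, viewed as one on the hot vertices. The $my$ values $|R'(N_K)|$ are independent, lie in $[0,W]$ and have mean $\Phi(R')$. So their average is below $\Phi(R')-\varepsilon$ with probability at most $\exp(-2my/W^4)$. There are $\ell\,2^{Cm}$ choices of the round and of $R'$. We have $\ln\ell\le3\ln y\le my/W^{10}$ and $Cm\le my/W^9$. So Property~1 fails with probability at most $\exp(-my/W^4)<1/2$.

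\head{Property 2.}
Fix a list assignment $R$ on $V$, and let $F$ be the average of $f_R(K)$ over all rounds and groups. Each $f_R(K)$ lies in $[-a,C]$, an interval of length at most $2W$.

We first bound $\E F$. Pick a uniform round, a uniform group $K$ in it and a uniform $u\in K$. Then
\[
\E F=\E\big[\,|R(N_K)|-a\cdot\mathbf 1[R(u)\subseteq R(N_K)]\,\big].
\]
The rows of $u$ and of the $a$ entries of $N_K$ are uniform and independent. They are distinct except with probability at most $a^2/m$. Given distinct rows, the $a+1$ vertices are uniform and independent within their rows. So $(u,N_K)$ is within total variation distance $a^2/m$ of a uniform element of $V\times V^a$. By Lemma~\ref{lem:bloom},
\[
\E F\le\Phi(R)-a2^{-C/a}+2Wa^2/m\le\Phi(R)-a2^{-C/a}+\varepsilon .
\]

Let $G$ be the expectation of $F$ conditioned on all choices of hot vertices. Given these choices, $F$ is an average of $\ell my$ independent terms. Hence
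\[
\Pr[F\ge G+\varepsilon]\le\exp\big(-\ell my/(2W^4)\big).
\]
The variable $G$ is a function of the $\ell m$ independent choices of hot vertices. It is an average over a round, a group, and a tuple of $a$ rows. Changing the hot vertex of row $p$ in one round affects only those terms of that round in which the group lies in row $p$ or the tuple contains $p$. These form at most an $(a+1)/m$ fraction of the terms of the round. So $G$ changes by at most $2W^2/(\ell m)$, and
\[
\Pr[G\ge\E F+\varepsilon]\le\exp\big(-\ell m/(2W^6)\big).
\]
There are $2^{Cm(ay+1)}\le\exp(\ell m/W^9)$ list assignments on $V$. So Property~2 fails with probability at most $2\exp(\ell m/W^9-\ell m/(2W^6))<1/2$. Thus both properties hold for some choice of the rounds. \qed

\subsection{Proof of Lemma~\ref{lem:intervals}}\label{sec:proof-intervals}

Consider the dyadic intervals $\{x2^k+1,\dots,(x+1)2^k\}\subseteq[\Lambda]$. Call such an interval $J$ \emph{admissible for $i$} if $J=\{i\}$ or $|J|\le\min J-i$. Let $\J_i$ consist of the inclusion-maximal admissible intervals. Any two dyadic intervals are nested or disjoint, and every $\{j\}$ with $j\ge i$ is admissible. So $\J_i$ is a partition of $\{i,\dots,\Lambda\}$, and it contains $\{i\}$.

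Let $J\in\J_i$ be different from $\{i\}$ and have length $2^k$. Then $2^k<\Lambda$, and the dyadic interval of length $2^{k+1}$ that contains $J$ is not admissible. It follows that $2^k\le\min J-i<3\cdot2^k$. So there are at most two such intervals of each length, which proves Property~1.

An interval that is admissible for $i+1$ is also admissible for $i$. If $J\ne\{i\}$ is admissible for $i$ and $|J|=1$, then $J$ is admissible for $i+1$. If $|J|\ge2$, then both halves of $J$ are admissible for $i+1$, because $|J|/2\le|J|-1\le\min J-i-1$. This proves Property~2.

Define $e(1,J)=2(\min J-1)$, and for a child $J'\in\J_{i+1}$ of $J\in\J_i$ define
\[
e(i+1,J')=\min\{e(i,J)-1,\ 2(\min J'-i-1)\}.
\]
Every interval $J$ that is admissible for $i$ satisfies $\max J-i\le2(\min J-i)$. By induction on $i$, this gives
\[
\max J-i\le e(i,J)\le2(\min J-i)\qquad\text{for all }J\in\J_i,
\]
which implies Property~3. Finally, $2(\min J'-i-1)\ge2(\min J-i)-2\ge e(i,J)-2$, which implies Property~4. \qed

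\subsection{Proof of Lemma~\ref{lem:disperser}}\label{sec:proof-disperser}

Join each left node to $t$ right nodes chosen uniformly and independently. Fix a set $Z$ of at least $p/(4a)$ right nodes. A left node has no neighbor in $Z$ with probability at most $\exp(-t/(4a))\le1/(8\Lambda)$. By the Chernoff bound, at least $M/(4\Lambda)$ left nodes have no neighbor in $Z$ with probability at most $\exp(-M/(24\Lambda))\le\exp(-p)$. There are at most $2^p$ sets $Z$. So we can fix a graph in which every such $Z$ is missed by fewer than $M/(4\Lambda)$ left nodes.

Let $\K$ be a set of at least $M/(2\Lambda)$ left nodes. Let $Z$ be the set of right nodes with fewer than $M/(4\Lambda p)$ neighbors in $\K$. There are fewer than $M/(4\Lambda)$ edges between $\K$ and $Z$, so more than $M/(4\Lambda)$ nodes of $\K$ miss $Z$. Hence $|Z|<p/(4a)$. For a collection of at most $a$ sets $\K$, this excludes at most $p/4$ right nodes.

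Finally, delete all edges at right nodes of degree greater than $4tM/p$. There are at most $p/4$ such nodes, and no other right node loses a neighbor. So at least $p/2$ right nodes have the required property. \qed

\end{document}
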